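# Sharp Lorentz and Schatten bounds for the Born–Jordan distribution at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge3$ and $p^*=\frac{2d}{d-2}$. Wang recently proved that the Born–Jordan distribution maps $L^{2,p^*}\times L^{2,p^*}$ into $L^{p^*}$. We prove that it maps $L^{2,r_1}\times L^{2,r_2}$ into $L^{p^*,s}$ if and only if $\max(r_1,r_2)\le s$ and $\frac1{r_1}+\frac1{r_2}\ge\frac1{p^*}+\frac1s$. In particular, the optimal Lorentz target for $L^2\times L^2$ is $L^{p^*,2}$. The result holds with absolute values inside the Born–Jordan average, and along a segment of critical exponents in every dimension $d\ge2$. We also prove the sharp extension to orthonormal systems. It shows that a Born–Jordan operator with symbol in $L^{2d/(d+2),2}$ has singular values $O(n^{-(d-2)/(2d-2)})$, and that every index in this statement is optimal.

## 1. Introduction

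For $f,g\in L^2(\mathbb R^d)$ and $0<\tau<1$, let
$$W_\tau(f,g)(x,\xi)=\int_{\mathbb R^d}e^{-2\pi i\xi\cdot y}f(x+\tau y)\overline{g(x-(1-\tau)y)}\,dy .$$
The Born–Jordan distribution and its majorant are
$$W_{BJ}(f,g)=\int_0^1W_\tau(f,g)\,d\tau,\qquad \mathcal A(f,g)=\int_0^1|W_\tau(f,g)|\,d\tau .$$
The Born–Jordan operator with symbol $\sigma$ is defined by $\langle \operatorname{Op}(\sigma)g,f\rangle=\int\sigma\,\overline{W_{BJ}(f,g)}$. We use the exponents
$$p_0=\frac{2d}{d-1},\quad q^*=\frac{2d}{d+2}\quad(d\ge2),\qquad\quad p^*=\frac{2d}{d-2},\quad r^*=\frac{2d-2}{d-2}\quad(d\ge3).$$

### Previous results

Let $d\ge3$.

* Boggiatto, De Donno and Oliaro [BDO, Theorem 6.10] proved that $\operatorname{Op}(\sigma)$ is bounded on $L^2$ for $\sigma\in L^q$, $q^*<q\le2$. Equivalently, $W_{BJ}:L^2\times L^2\to L^p$ for $2\le p<p^*$.
* Stra, Svela and Trapasso [SST] showed that this fails for $p>p^*$.
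* Wang [W] proved the endpoint estimate
$$\|W_{BJ}(f,g)\|_{p^*}\lesssim\|f\|_{2,p^*}\|g\|_{2,p^*}.\tag{1.1}$$
He showed that, for the target $L^{p^*}$, neither input index can be increased. He deduced that $\operatorname{Op}(\sigma)$ is bounded for $\sigma\in L^{q^*}$.
* The revised version of [SST] shows that $\operatorname{Op}(\sigma)$ is compact for $\sigma\in L^{q^*}$.

To my knowledge these are the best results at the critical exponent. Lorentz estimates for fixed $\tau$ appear in [BOS]. Schatten estimates for symbols in Hörmander classes and modulation spaces appear in [GT].

### New results

**Theorem 1.** *Let $d\ge2$ and $p_0<p<\infty$, with $p\le p^*$ if $d\ge3$. Define $a\in(1,2]$ by $\frac1a=\frac1p+\frac1d$. For $0<r_1,r_2,s\le\infty$, the following are equivalent.*

*(i) $\|W_{BJ}(f,g)\|_{p,s}\lesssim\|f\|_{a,r_1}\|g\|_{a',r_2}$ for all bounded, compactly supported $f,g$.*

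*(ii) $\|\mathcal A(f,g)\|_{p,s}\lesssim\|f\|_{a,r_1}\|g\|_{a',r_2}$ for all $f\in L^2\cap L^{a,r_1}$ and $g\in L^2\cap L^{a',r_2}$.*

*(iii) The indices satisfy*
$$\max(r_1,r_2)\le s\qquad\text{and}\qquad\frac1{r_1}+\frac1{r_2}\ge\frac1p+\frac1s.\tag{1.2}$$

When $r_1,r_2<\infty$, the map $W_{BJ}$ then extends by density to $L^{a,r_1}\times L^{a',r_2}$.

For $p=p^*$ we have $a=a'=2$, and Wang's estimate (1.1) is the case $r_1=r_2=s=p^*$. Another case is
$$\|\mathcal A(f,g)\|_{p^*,2}\lesssim\|f\|_2\|g\|_2 .$$
This lowers the second index of the target from $p^*$ to $2$, which is best possible. The equivalence of (i) and (ii) shows that cancellation in $\tau$ plays no role.

The next result extends the last inequality to operators. Write $\mu_n(T)$ for the singular values of a compact operator $T$ and $S^r$ for the Schatten classes. Put $\|T\|_{S^{r,w}}=\|(n^{1/r-1/w}\mu_n(T))_n\|_{\ell^w}$. For a trace-class operator with singular value decomposition $\gamma=\sum\mu_n\langle\cdot,g_n\rangle f_n$, set $W_\tau\gamma=\sum\mu_nW_\tau(f_n,g_n)$ and $W_{BJ}\gamma=\int_0^1W_\tau\gamma\,d\tau$.

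**Theorem 2.** *Let $d\ge3$. For every trace-class $\gamma$,*
$$\Big\|\int_0^1|W_\tau\gamma|\,d\tau\Big\|_{p^*,2}\le C_d\,\|\gamma\|_{S^1}^{\frac1{d-1}}\|\gamma\|_{S^2}^{\frac{d-2}{d-1}}.$$
*In particular, for orthonormal systems $(f_n)$ and $(g_n)$,*
$$\Big\|\sum_{n=1}^NW_{BJ}(f_n,g_n)\Big\|_{p^*,2}\le C_d\,N^{\frac d{2d-2}}.\tag{1.3}$$
*Neither the Lorentz index $2$ nor the exponent of $N$ can be lowered.*

For comparison, (1.1) and the triangle inequality give the bound $CN$, in the weaker norm of $L^{p^*}$.

**Theorem 3.** *(a) Let $d\ge3$. For every $\sigma\in L^{q^*,2}(\mathbb R^{2d})$, a space strictly larger than $L^{q^*}$, the operator $\operatorname{Op}(\sigma)$ is compact and*
$$\mu_n(\operatorname{Op}(\sigma))\le C_d\,n^{-\frac{d-2}{2d-2}}\|\sigma\|_{q^*,2}.\tag{1.4}$$
*For $1\le r<\infty$ and $1\le s,w\le\infty$, the map $\operatorname{Op}:L^{q^*,s}\to S^{r,w}$ is bounded if and only if $s\le2$ and either $r>r^*$ or $(r,w)=(r^*,\infty)$. For $s>2$, even the operator norm bound fails.*

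*(b) Let $d\ge2$, $q^*<q\le2$ and $1\le r<\infty$. Then $\operatorname{Op}:L^q\to S^r$ is bounded if and only if $r\ge\max\big(2,\frac{d-1}{d}q'\big)$.*

The proofs do not use the results of [W]. Theorem 1 comes from an elementary comparison of $\mathcal A(f,g)$ with a tensor product, and (1.2) is O'Neil's condition for tensor products of Lorentz spaces [O] (see also [A]). Theorem 2 treats $\tau$ as time and applies the endpoint theorem of Keel and Tao [KT] twice. Estimate (1.4) is an analogue of Cwikel's bound [C], and the duality between (1.3) and (1.4) is of the kind used by Frank and Sabin [FS]. We do not address the existence of optimizers at $p^*$, which is left open in [SST].

## 2. Preliminaries

Implicit constants depend only on $d$ and the exponents. We write $[t]=\min(t,1/t)$ for $t>0$.

Let $h^*$ be the decreasing rearrangement of $|h|$ on $(0,\infty)$, and let
$$h^{**}(t)=\frac1t\int_0^th^*=\sup_{|\Omega|=t}\frac1t\int_\Omega|h| .$$
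The map $h\mapsto h^{**}$ is subadditive. We set $\|h\|_{p,s}=\|t^{1/p}h^*(t)\|_{L^s(dt/t)}$. For $1<p<\infty$ and $0<s\le\infty$, replacing $h^*$ by $h^{**}$ gives an equivalent quasi-norm, by Hardy's inequality.

For $\rho>1$ and $\varepsilon>0$, convolution with $(\rho^{-\varepsilon|k|})_k$ is bounded on $\ell^r(\mathbb Z)$ for all $0<r\le\infty$. Hence, uniformly in $R>0$,
$$\Big\|\sum_kc_k\,[R\rho^{\pm k}t]^\varepsilon\Big\|_{L^r(dt/t)}\lesssim\|c\|_{\ell^r}.\tag{2.1}$$

**Level sets.** We use the standard decomposition of a function into atoms, as in [KT]. For $f\in L^2$ and $1<a<\infty$, put
$$E_k=\{f^*(2^k)<|f|\le f^*(2^{k-1})\},\qquad\lambda_k=2^{k/a}f^*(2^{k-1}).$$
The sets $E_k$, $k\in\mathbb Z$, partition $\{f\ne0\}$ up to a null set, and
$$|E_k|\le2^k,\qquad|f|\le2^{-k/a}\lambda_k\ \text{ on }E_k,\qquad\|\lambda\|_{\ell^r}\approx\|f\|_{a,r}.\tag{2.2}$$

**Boxes.** For a Borel set $\Omega\subset\mathbb R^d\times\mathbb R^d$, let $\Omega_x=\{\xi:(x,\xi)\in\Omega\}$. We call $\Omega$ an *$(X,Y)$-box* if $|\Omega_x|\le Y$ for all $x$, and $\Omega\subset D\times\mathbb R^d$ for some $D$ with $|D|\le X$.

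Any Borel set $\Omega$ of finite measure splits into boxes. Let $D_j=\{x:2^{-j-1}<|\Omega_x|\le2^{-j}\}$, $X_j=|D_j|$ and $Y_j=2^{-j}$, and discard those $j$ with $X_j=0$. Up to a null set, $\Omega$ is the disjoint union of the $(X_j,Y_j)$-boxes $\Omega\cap(D_j\times\mathbb R^d)$, and
$$\sum_jX_jY_j\le2|\Omega|.\tag{2.3}$$

**Change of variables.** The map $(x,y)\mapsto(u,v)=(x+\tau y,\,x-(1-\tau)y)$ preserves measure. Its inverse is $x=(1-\tau)u+\tau v$, $y=u-v$. Also,
$$W_{1-\tau}(f,g)=\overline{W_\tau(g,f)},\qquad W_{1-\tau}\gamma=\overline{W_\tau\gamma^*}.\tag{2.4}$$

**Lemma 4** (O'Neil [O]). *If $1<p<\infty$ and (1.2) holds, then $\|\Phi\otimes\Psi\|_{p,s}\lesssim\|\Phi\|_{p,r_1}\|\Psi\|_{p,r_2}$.*

*Proof.* We include the short argument. We may assume $\Phi,\Psi\ge0$. Recall that
$$\|h\|_{p,s}^p\approx\big\|\big(2^{np}|\{|h|>2^n\}|\big)_n\big\|_{\ell^{s/p}}.$$
Let $A_i=2^{ip}|\{\Phi>2^i\}|$ and $B_j=2^{jp}|\{\Psi>2^j\}|$. If $\Phi(X)\Psi(Y)>2^n$ and $2^i<\Phi(X)\le2^{i+1}$, then $\Psi(Y)>2^{n-1-i}$. Hence
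$$2^{np}|\{\Phi\otimes\Psi>2^n\}|\le2^p(A*B)_{n-1}.$$
It remains to check that $\|A*B\|_{s/p}\le\|A\|_{r_1/p}\|B\|_{r_2/p}$. If $r_1,r_2>p$, this follows from Young's inequality and the second condition in (1.2). If $r_1\le p$, use $\|A*B\|_{s/p}\le\|A\|_{\min(1,s/p)}\|B\|_{s/p}$ and the first condition. The case $r_2\le p$ is symmetric. ∎

## 3. Proof of Theorem 1

### 3.1. Comparison with a tensor product

In this subsection $d\ge1$, $2<p<\infty$, and $a$ is any exponent with $p'<a<p$. Put
$$\kappa=\frac1a-\frac1p=\frac1{p'}-\frac1{a'}>0,\qquad\mathcal A_\kappa(f,g)=\int_0^{1/2}\tau^{d\kappa-1}|W_\tau(f,g)|\,d\tau .$$
Fix $\varepsilon>0$ with
$$\varepsilon\le\frac1p,\qquad\varepsilon\le\frac12-\frac1p,\qquad2\varepsilon\le\frac1{a'}-\frac1p.$$

**Lemma 5.** *Suppose $|f|\le1_E$ and $|g|\le1_F$, where $|E|\le A$ and $|F|\le B$. For every $(X,Y)$-box $\Omega$,*
$$\int_\Omega\mathcal A_\kappa(f,g)\lesssim(XY)^{1/p'}A^{1/a}B^{1/a'}\,[X/A]^\varepsilon\,[YB]^\varepsilon .$$

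*Proof.* For $0<\tau\le\frac12$, let
$$m_\tau(x)=|\{y:x+\tau y\in E,\ x-(1-\tau)y\in F\}|.$$
Then
$$m_\tau\le\min(\tau^{-d}A,\,2^dB),\qquad\int m_\tau\,dx=|E||F|\le AB.\tag{3.1}$$
We have $|W_\tau(f,g)(x,\xi)|\le m_\tau(x)$. By Plancherel's theorem, $\|W_\tau(f,g)(x,\cdot)\|_2\le m_\tau(x)^{1/2}$. So for every $\beta\in[\frac12,1]$,
$$\int_{\Omega_x}|W_\tau(f,g)|\,d\xi\le\min\big(Ym_\tau(x),(Ym_\tau(x))^{1/2}\big)\le(Ym_\tau(x))^\beta .$$
Integrate over $x\in D$, where $|D|\le X$. Hölder's inequality and (3.1) give
$$\int_\Omega|W_\tau(f,g)|\le XY^\beta\Big(\frac1X\int_Dm_\tau\Big)^\beta\le XY^\beta\min(\tau^{-d}A,M)^\beta,$$
where $M=2^dB\min(1,A/X)$. If $\beta>\kappa$, splitting the integral at $\tau^d=A/M$ gives
$$\int_0^\infty\tau^{d\kappa-1}\min(\tau^{-d}A,M)^\beta\,d\tau=C\,A^\kappa M^{\beta-\kappa}.$$
Therefore
$$\int_\Omega\mathcal A_\kappa(f,g)\lesssim(XY)^{1/p'}A^{1/a}B^{1/a'}\cdot\Big(\frac XA\Big)^{1/p}\min\Big(1,\frac AX\Big)^{\beta-\kappa}\cdot(YB)^{\beta-1/p'}.$$

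Take $\beta=\frac1{p'}+\varepsilon$ if $YB\le1$, and $\beta=\frac1{p'}-\varepsilon$ otherwise. In both cases $\beta\in[\frac12,1]$ and $\beta-\kappa\ge\frac1{a'}-\varepsilon\ge\frac1p+\varepsilon$. So the middle factor is at most $[X/A]^\varepsilon$, and the last factor equals $[YB]^\varepsilon$. ∎

**Proposition 6.** *If (1.2) holds, then $\|\mathcal A_\kappa(f,g)\|_{p,s}\lesssim\|f\|_{a,r_1}\|g\|_{a',r_2}$ for all $f\in L^2\cap L^{a,r_1}$ and $g\in L^2\cap L^{a',r_2}$.*

*Proof.* Apply (2.2) to $f$ with exponent $a$, obtaining $E_k,\lambda_k$. Apply it to $g$ with exponent $a'$, obtaining $F_l,\nu_l$. For $X,Y>0$, define
$$\Phi(X)=X^{-1/p}\sum_k\lambda_k[2^{-k}X]^\varepsilon,\qquad\Psi(Y)=Y^{-1/p}\sum_l\nu_l[2^lY]^\varepsilon .$$
These functions are nonincreasing, since $\varepsilon\le1/p$. So (2.1) and (2.2) give
$$\|\Phi\|_{p,r_1}\lesssim\|f\|_{a,r_1},\qquad\|\Psi\|_{p,r_2}\lesssim\|g\|_{a',r_2}.\tag{3.2}$$

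By dominated convergence, $W_\tau(f,g)=\sum_{k,l}W_\tau(f1_{E_k},g1_{F_l})$ pointwise. Lemma 5 therefore bounds the integral of $\mathcal A_\kappa(f,g)$ over any $(X,Y)$-box by $CXY\Phi(X)\Psi(Y)$.

Let $\Omega$ be a Borel set of finite measure, split into boxes as in (2.3). The rectangles $(0,X_j)\times(Y_j/2,Y_j)$ are disjoint, and their union $\widetilde\Omega$ satisfies $|\widetilde\Omega|\le|\Omega|$. By the monotonicity of $\Phi$ and $\Psi$,
$$\int_\Omega\mathcal A_\kappa(f,g)\lesssim\sum_jX_jY_j\Phi(X_j)\Psi(Y_j)\le2\int_{\widetilde\Omega}\Phi\otimes\Psi .$$
Thus
$$\mathcal A_\kappa(f,g)^{**}(t)\lesssim(\Phi\otimes\Psi)^{**}(t)\qquad\text{for all }t>0.$$
Lemma 4 and (3.2) finish the proof. ∎

The case $a=2$, $r_1=r_2=s=p$ extends the weighted estimate [W, Theorem 3.1] from even integers to all $p>2$, with absolute values inside the integral.

### 3.2. Sufficiency

Let $p,a$ be as in Theorem 1, and assume (iii). The condition $p>p_0$ is equivalent to $a>p'$. So both $a$ and $a'$ lie in $(p',p)$.

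Here $\kappa=1/d$. Since $a'\ge a$, the number $\tilde\kappa=\frac1{a'}-\frac1p$ lies in $(0,1/d]$. By (2.4),
$$\mathcal A(f,g)\le\mathcal A_{\kappa}(f,g)+\mathcal A_{\tilde\kappa}(g,f).$$
Apply Proposition 6 to the first term with exponent $a$, and to the second with exponent $a'$. This proves (ii). Clearly (ii) implies (i).

### 3.3. Necessity

Assume (i). We use dyadic versions of the truncated powers in [SST, W], now in both arguments. For finite nonempty sets $I,J\subset\mathbb Z$, let
$$f=\sum_{k\in I}2^{-kd/a}1_{\{|x|\le2^{k+1}\}},\qquad g=\sum_{l\in J}2^{-ld/a'}1_{\{|x|\le2^{l+1}\}},\qquad W=W_{BJ}(f,g).$$
We have $t^{1/a}f^*(t)\lesssim\sum_{k\in I}[2^{-kd}t]^{1/a}$, and similarly for $g$. So (2.1) gives
$$\|f\|_{a,r_1}\lesssim(\#I)^{1/r_1},\qquad\|g\|_{a',r_2}\lesssim(\#J)^{1/r_2}.$$

Suppose $k\in I$ and $l=k+m\in J$ with $m\ge1$. Put
$$h_{k,l}(x,\xi)=1_{\{2^{k-1}<|x|\le2^k\}}\,e^{-\pi4^l|\xi|^2}.$$
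Then $\|h_{k,l}\|_1=c_d2^{-md}$, and
$$\int h_{k,l}W=\int_0^1\!\int_{2^{k-1}<|x|\le2^k}\int2^{-ld}e^{-\pi4^{-l}|y|^2}f(x+\tau y)\,g(x-(1-\tau)y)\,dy\,dx\,d\tau .$$
The integrand is nonnegative. Restrict it to $\tau\le2^{-m}$ and $|y|\le2^l$. There $|x+\tau y|\le2^{k+1}$ and $|x-(1-\tau)y|\le2^{l+1}$. Since $\frac1d+\frac1{a'}=\frac1{p'}$, we get
$$\int h_{k,l}W\gtrsim2^{-m}\,2^{kd}\,2^{-kd/a}\,2^{-ld/a'}=2^{-md/p'}.$$

Now suppose that for each $m=1,\dots,N$ there are $n$ values of $k\in I$ with $k+m\in J$. Let $h_m$ be the sum of the corresponding functions $h_{k,k+m}$. The annuli are disjoint, so $0\le h_m\le1$. Also $\|h_m\|_1=t_m:=c_dn2^{-md}$. By the Hardy–Littlewood inequality,
$$t_mW^{**}(t_m)\ge\int h_m|W|\gtrsim n2^{-md/p'}.$$
Thus $t^{1/p}W^{**}(t)\gtrsim n^{1/p}$ on each of the $N$ disjoint intervals $(t_m/2,t_m)$. By (i),
$$n^{1/p}N^{1/s}\lesssim\|W\|_{p,s}\lesssim(\#I)^{1/r_1}(\#J)^{1/r_2}.$$

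Let $N\to\infty$ in each of the following cases.

* $I=\{-N,\dots,-1\}$, $J=\{0\}$, $n=1$ gives $r_1\le s$.
* $I=\{0\}$, $J=\{1,\dots,N\}$, $n=1$ gives $r_2\le s$.
* $I=\{1,\dots,N\}$, $J=\{1,\dots,2N\}$, $n=N$ gives $\frac1p+\frac1s\le\frac1{r_1}+\frac1{r_2}$.

This proves (iii) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. Two Strichartz estimates

We use the following case of [KT, Theorem 1.2]. Let $d\ge2$, let $H$ be a Hilbert space, and let $U(\tau):H\to L^2(\mathbb R^n)$ for $\tau\in\mathbb R$. Suppose that
$$\|U(\tau)\|\le B^{1/2},\qquad\|U(\tau)U(\rho)^*h\|_\infty\le|\tau-\rho|^{-d}\|h\|_1\quad(\tau\ne\rho).$$
Then
$$\|U(\tau)K\|_{L^2_\tau L^{p_0}}\le C_dB^{1/p_0}\|K\|_H.\tag{4.1}$$
For $B=1$ this is the endpoint estimate of [KT] with decay rate $d$. The general case follows by applying it to $B^{-1/2}U(B^{-1/d}\tau)$.

For $K\in L^2(\mathbb R^{2d})$, put $k_\tau(x,y)=K(x+\tau y,x-(1-\tau)y)$, and let $W_\tau K$ be the Fourier transform of $k_\tau$ in $y$. Then $W_\tau$ is unitary on $L^2(\mathbb R^{2d})$. If $K$ is the kernel of $\gamma$, then $W_\tau K=W_\tau\gamma$.

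**Lemma 7.** *Let $d\ge2$. Then*
$$\int_0^1\|W_\tau K\|_{p_0}^2\,d\tau\lesssim\|K\|_2^2.\tag{4.2}$$
*If moreover $K(u,v)=0$ for $v\notin F$, then*
$$\int_0^{1/2}\|W_\tau K\|_{L^{p_0}_xL^\infty_\xi}^2\,d\tau\lesssim|F|^{2/p_0}\|K\|_2^2.\tag{4.3}$$

*Proof.* Since $k_\tau(x,y)=k_\rho(x+(\tau-\rho)y,y)$, we have
$$W_\tau W_\rho^*h(x,\xi)=\iint e^{-2\pi i(\xi-\xi')\cdot y}\,h(x+(\tau-\rho)y,\xi')\,d\xi'\,dy .$$
This is bounded by $|\tau-\rho|^{-d}\|h\|_1$. So (4.1), applied to $1_{(0,1)}(\tau)W_\tau$, gives (4.2).

For (4.3), define $U(\tau):L^2(\mathbb R^{2d})\to L^2(\mathbb R^d)$ by
$$U(\tau)K(x)=\int k_\tau(x,y)\,1_F(x-(1-\tau)y)\,dy\qquad(0<\tau\le\tfrac12),$$
and set $U(\tau)=0$ for other $\tau$. By Cauchy–Schwarz, $\|U(\tau)\|\le(2^d|F|)^{1/2}$. The adjoint is $U(\rho)^*h(u,v)=1_F(v)h((1-\rho)u+\rho v)$. Hence
$$|U(\tau)U(\rho)^*h(x)|\le\int|h(x+(\tau-\rho)y)|\,dy=|\tau-\rho|^{-d}\|h\|_1,$$
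which is the usual dispersive bound for free transport. Finally, $\sup_\xi|W_\tau K(x,\xi)|\le U(\tau)|K|(x)$ under the support assumption. So (4.1) gives (4.3). ∎

### 4.2. Decomposition

Let $d\ge3$ and $\theta=\frac1{d-1}$, so that $\frac1{p^*}=\frac{1-\theta}{p_0}$. Cauchy–Schwarz gives
$$\|W_\tau\gamma\|_\infty\le(\tau(1-\tau))^{-d/2}\|\gamma\|_{S^1}.\tag{4.4}$$
By (4.4) and Fatou's lemma, we may assume that $\gamma=\sum\mu_n\langle\cdot,g_n\rangle f_n$ is nonzero and has finite rank. By (2.4), it suffices to treat $0<\tau\le\frac12$.

Let $K(u,v)=\sum\mu_nf_n(u)\overline{g_n(v)}$, and put
$$f=\Big(\sum\mu_n|f_n|^2\Big)^{1/2},\qquad g=\Big(\sum\mu_n|g_n|^2\Big)^{1/2}.$$
Then
$$|K(u,v)|\le f(u)g(v),\qquad\|f\|_2^2=\|g\|_2^2=\|\gamma\|_{S^1},\qquad\|K\|_2=\|\gamma\|_{S^2}.$$
Apply (2.2) to $g$ with exponent $2$, obtaining $F_l,\nu_l$. For $l\in\mathbb Z$ and $m\ge1$, set
$$K_l(u,v)=K(u,v)1_{F_l}(v),\qquad I_m=(2^{-m-1},2^{-m}],$$
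$$G_{lm}=\int_{I_m}|W_\tau K_l|\,d\tau,\qquad G_m=\sum_lG_{lm}.$$
Then $\int_0^{1/2}|W_\tau\gamma|\,d\tau\le\sum_mG_m$. We estimate the integral of $G_{lm}$ over an $(X,Y)$-box $\Omega$ in two ways.

**The Hilbert–Schmidt estimate.** Define $b_{lm}\ge0$ by
$$b_{lm}^2=\int_{I_m}\Big(\|W_\tau K_l\|_{p_0}^2+2^{-2l/p_0}\|W_\tau K_l\|^2_{L^{p_0}_xL^\infty_\xi}\Big)d\tau .$$
Lemma 7 and $|F_l|\le2^l$ give
$$\sum_{l,m}b_{lm}^2\lesssim\sum_l\|K_l\|_2^2=\|\gamma\|_{S^2}^2.\tag{4.5}$$
By Hölder's inequality, $\int_\Omega|h|$ is bounded both by $(XY)^{1/p_0'}\|h\|_{p_0}$ and by $X^{1/p_0'}Y\|h\|_{L^{p_0}_xL^\infty_\xi}$. Using Cauchy–Schwarz in $\tau$, we obtain
$$\int_\Omega G_{lm}\le2^{-m/2}(XY)^{1/p_0'}\min(1,2^lY)^{1/p_0}\,b_{lm}.\tag{4.6}$$

**The trace-class estimate.** Let
$$\lambda_k=2^{k/2}\big((f^{3/2})^{**}(2^k)\big)^{2/3},\qquad e_{lm}=\nu_l\,\lambda_{l-md}.$$
Hardy's inequality in $L^{4/3}$ gives $\sum_k\lambda_k^2\lesssim\|f^{3/2}\|_{4/3}^{4/3}=\|f\|_2^2$. Hence
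$$\sum_{l,m}e_{lm}^2\lesssim\|f\|_2^2\|g\|_2^2=\|\gamma\|_{S^1}^2.\tag{4.7}$$

Fix $x$ and $\tau\in I_m$. The function $\varphi(y)=K_l(x+\tau y,x-(1-\tau)y)$ vanishes outside a set $S$ with $|S|\le2^{d+l}$. It satisfies $|\varphi(y)|\le2^{-l/2}\nu_lf(x+\tau y)$. Since $(2\tau)^d\ge2^{-md}$,
$$\int_Sf(x+\tau y)^{3/2}dy\le2^{d+l}(f^{3/2})^{**}(\tau^d2^{d+l})\le2^{d+l}(f^{3/2})^{**}(2^{l-md}).$$
It follows that $\|\varphi\|_{3/2}\lesssim2^{-l/3}2^{md/2}e_{lm}$. By Hölder's inequality, $\|\varphi\|_1\lesssim2^{md/2}e_{lm}$.

Now $W_\tau K_l(x,\cdot)=\widehat\varphi$, so the Hausdorff–Young inequality gives
$$\int_{\Omega_x}|W_\tau K_l|\,d\xi\le\min\big(Y\|\varphi\|_1,\ Y^{2/3}\|\varphi\|_{3/2}\big).$$
Integrating in $x$ and $\tau$, we obtain
$$\int_\Omega G_{lm}\lesssim2^{m(d/2-1)}XY\min\big(1,(2^lY)^{-1/3}\big)\,e_{lm}.\tag{4.8}$$

### 4.3. Summation

Estimate (4.6) gains when $2^lY$ is small, and (4.8) gains when it is large. We combine them. Fix $\vartheta\in(0,1)$ and set
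$$\frac1p=\frac{1-\vartheta}{p_0},\qquad\eta=\frac{\vartheta-\theta}{p_0}=\frac1{p^*}-\frac1p,\qquad c_{lm}=b_{lm}^{1-\vartheta}e_{lm}^\vartheta .$$
Note that $-\frac{1-\vartheta}2+\vartheta(\frac d2-1)=d\eta$. The geometric mean of (4.6) and (4.8), with weights $1-\vartheta$ and $\vartheta$, gives
$$\int_\Omega G_{lm}\lesssim2^{md\eta}(XY)^{1/p'}[2^lY]^\delta c_{lm},\qquad\delta=\min\Big(\frac{1-\vartheta}{p_0},\frac\vartheta3\Big)>0.$$

Now let $\Omega$ be any Borel set of measure $t$, split as in (2.3). Hölder's and Young's inequalities for sequences give
$$\int_\Omega G_m\lesssim2^{md\eta}\sum_{j,l}(X_jY_j)^{1/p'}2^{-\delta|j-l|}c_{lm}\lesssim2^{md\eta}\,t^{1/p'}\Big(\sum_lc_{lm}^p\Big)^{1/p}.$$
Put $C_m(\vartheta)=(\sum_lc_{lm}^2)^{1/2}$. Since $p>2$, we conclude that
$$t^{1/p^*}G_m^{**}(t)\lesssim(2^{md}t)^\eta\,C_m(\vartheta).\tag{4.9}$$

Let $\Gamma=\|\gamma\|_{S^1}^\theta\|\gamma\|_{S^2}^{1-\theta}$ and $R=(\|\gamma\|_{S^1}/\|\gamma\|_{S^2})^{p_0}$. By (4.5), (4.7) and Hölder's inequality,
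$$\|(C_m(\vartheta))_m\|_{\ell^2}\lesssim\|\gamma\|_{S^1}^\vartheta\|\gamma\|_{S^2}^{1-\vartheta}=\Gamma R^\eta .\tag{4.10}$$

Use these bounds for the two values $\vartheta_\pm=\theta\pm\theta/2\in(0,1)$. For these, $\eta=\pm\eta_0$ with $\eta_0=\theta/(2p_0)$. Set
$$C_m=R^{-\eta_0}C_m(\vartheta_+)+R^{\eta_0}C_m(\vartheta_-).$$
Then $\|(C_m)\|_{\ell^2}\lesssim\Gamma$ by (4.10), and (4.9) gives
$$t^{1/p^*}G_m^{**}(t)\lesssim[R2^{md}t]^{\eta_0}C_m .$$
Summing in $m$ and applying (2.1) with $r=2$, we get $\|\sum_mG_m\|_{p^*,2}\lesssim\Gamma$. This is the first inequality of Theorem 2.

Taking $\gamma=\sum_{n\le N}\langle\cdot,g_n\rangle f_n$ gives (1.3), because $\theta+\frac{1-\theta}2=\frac d{2d-2}$. The index $2$ is optimal by Theorem 1, already for $N=1$. The optimality of the exponent of $N$ is proved after Lemma 8 below. ∎

## 5. Proof of Theorem 3

### 5.1. Upper bounds

**(a)** By Theorem 2 and Hölder's inequality for Lorentz spaces, $\|\operatorname{Op}(\sigma)\|\lesssim\|\sigma\|_{q^*,2}$. Schwartz symbols are dense in $L^{q^*,2}$ and give Hilbert–Schmidt operators. So $\operatorname{Op}(\sigma)$ is compact.

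Write $\mu_n=\mu_n(\operatorname{Op}(\sigma))$ and apply (1.3) to the singular vectors of $\operatorname{Op}(\sigma)$:
$$N\mu_N\le\sum_{n\le N}\mu_n=\int\sigma\,\overline{\sum_{n\le N}W_{BJ}(f_n,g_n)}\lesssim N^{\frac d{2d-2}}\|\sigma\|_{q^*,2}.$$
This is (1.4). The other positive assertions follow from the inclusions $L^{q^*,s}\subset L^{q^*,2}$ for $s\le2$ and $S^{r^*,\infty}\subset S^{r,w}$ for $r>r^*$.

**(b)** Put $p=q'$. It suffices to treat $r=\max(2,\frac{d-1}dp)$. For finite-rank $\gamma$ we have $\operatorname{tr}(\operatorname{Op}(\sigma)\gamma^*)=\int\sigma\overline{W_{BJ}\gamma}$. By duality, we need to show that $\|W_{BJ}\gamma\|_p\lesssim\|\gamma\|_{S^{r'}}$.

For $2\le p\le p_0$ we have $r=2$. The bound then follows from the unitarity of $W_\tau$, (4.2) and Hölder's inequality.

For $p>p_0$, let $T_m\gamma=\int_{I_m}W_\tau\gamma\,d\tau$. By (4.2) and (4.4),
$$\|T_m\|_{S^2\to L^{p_0}}\lesssim2^{-m/2},\qquad\|T_m\|_{S^1\to L^\infty}\lesssim2^{m(d/2-1)}.$$
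Complex interpolation of Schatten classes [S, Chapter 2], with parameter $1-p_0/p$, gives
$$\|T_m\|_{S^{r'}\to L^p}\lesssim2^{m(d/2-d/p-1)}.$$
The exponent is negative because $q>q^*$. Summing over $m\ge1$ and using (2.4) proves the bound.

### 5.2. Lower bounds

For a Schwartz symbol $\sigma$, the kernel of $\operatorname{Op}(\sigma)$ is
$$\int_0^1\!\int\sigma((1-\tau)u+\tau v,\xi)\,e^{2\pi i\xi\cdot(u-v)}\,d\xi\,d\tau.\tag{5.1}$$
For an integer $L\ge1$, let $\sigma_L(x,\xi)=L^de^{-\pi|x|^2-\pi L^2|\xi|^2}$. By scaling,
$$\|\sigma_L\|_{q,s}=C_{d,q,s}L^{d/q'}.$$
For $q=q^*$ the exponent is $d/2-1$. By (5.1), $\operatorname{Op}(\sigma_L)$ has the positive kernel
$$H_L(u,v)=e^{-\pi|u-v|^2/L^2}\int_0^1e^{-\pi|(1-\tau)u+\tau v|^2}d\tau .$$

**Lemma 8.** *Let $d\ge2$ and $1\le N\le L^{d-1}$. There are orthonormal systems $(f_n)_{n\le N}$ and $(g_n)_{n\le N}$ such that*
$$\sum_{n\le N}\mu_n(\operatorname{Op}(\sigma_L))\ \ge\ \sum_{n\le N}\langle\operatorname{Op}(\sigma_L)g_n,f_n\rangle\ \gtrsim\ L^{d/2-1}N^{\frac d{2d-2}}.\tag{5.2}$$

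*Proof.* The first inequality holds for all orthonormal systems, by Ky Fan's principle.

Let $\Lambda=N^{1/(d-1)}\in[1,L]$. Choose disjoint caps $\omega_1,\dots,\omega_N$ in the unit sphere, each of diameter at most $1/\Lambda$ and of measure $\gtrsim1/N$. Put
$$U_n=\{\Lambda\le|u|\le2\Lambda,\ u/|u|\in\omega_n\},\qquad V_n=\{L\le|v|\le2L,\ -v/|v|\in\omega_n\}.$$
Then $|U_n|\gtrsim\Lambda^d/N$ and $|V_n|\gtrsim L^d/N$. The functions $f_n=|U_n|^{-1/2}1_{U_n}$ are orthonormal, and so are the functions $g_n=|V_n|^{-1/2}1_{V_n}$.

Let $u\in U_n$, $v\in V_n$ and $\tau_0=|u|/(|u|+|v|)$. Then
$$|(1-\tau_0)u+\tau_0v|=\frac{|u||v|}{|u|+|v|}\,\Big|\frac u{|u|}+\frac v{|v|}\Big|\le2 .$$
Since $|u-v|\le4L$, we have $|(1-\tau)u+\tau v|\le6$ whenever $|\tau-\tau_0|\le1/L$. Hence $H_L\gtrsim1/L$ on $U_n\times V_n$, and
$$\langle\operatorname{Op}(\sigma_L)g_n,f_n\rangle\gtrsim L^{-1}(|U_n||V_n|)^{1/2}\gtrsim L^{d/2-1}\Lambda^{d/2}/N .$$
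Summing over $n$ gives (5.2). ∎

**Optimality of (1.3).** Let $d\ge3$. Since $\|\sigma_L\|_{q^*}\approx L^{d/2-1}$, Hölder's inequality and (5.2) give
$$\Big\|\sum_{n\le N}W_{BJ}(f_n,g_n)\Big\|_{p^*}\gtrsim N^{\frac d{2d-2}}.$$
This completes the proof of Theorem 2.

**Necessity in (a).** By (5.2),
$$\frac1N\sum_{n\le N}\mu_n(\operatorname{Op}(\sigma_L))\gtrsim L^{d/2-1}N^{-1/r^*}\qquad(1\le N\le L^{d-1}).$$
For $w<\infty$, Hardy's inequality then yields
$$\|\operatorname{Op}(\sigma_L)\|_{S^{r^*,w}}\gtrsim L^{d/2-1}(\log L)^{1/w}\approx(\log L)^{1/w}\|\sigma_L\|_{q^*,s}.$$
This excludes $r=r^*$ with $w<\infty$. It also excludes $r<r^*$, since then $S^{r,w}\subset S^{r^*,1}$.

Next, suppose that $\|\operatorname{Op}(\sigma)\|\lesssim\|\sigma\|_{q^*,s}$ for all Schwartz $\sigma$ and some $s>2$. We may assume $s<\infty$. Duality gives $\|W_{BJ}(f,g)\|_{p^*,s'}\lesssim\|f\|_2\|g\|_2$ with $s'<2$. This contradicts Theorem 1.

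**Necessity in (b).** Suppose that $\operatorname{Op}:L^q\to S^r$ is bounded. For $N=L^{d-1}$, the right side of (5.2) equals $N$. By Hölder's inequality,
$$L^{(d-1)/r}\lesssim\|\operatorname{Op}(\sigma_L)\|_{S^r}\lesssim L^{d/q'}.$$
Letting $L\to\infty$ gives $r\ge\frac{d-1}dq'$.

It remains to show that $r\ge2$. Let $Jx=(x_2,-x_1,0,\dots,0)$, and for $t>0$ put
$$\sigma^t(x,\xi)=\sigma_1(x,\xi-tJx),\qquad T_t=\operatorname{Op}(\sigma^t).$$
Then $\|\sigma^t\|_q=\|\sigma_1\|_q$. Since $J$ is antisymmetric, $J((1-\tau)u+\tau v)\cdot(u-v)=-Ju\cdot v$ for every $\tau$. By (5.1), the kernel of $T_t$ is therefore
$$e^{-2\pi itJu\cdot v}H_1(u,v).$$
In particular, $\|T_t\|_{S^2}=\|H_1\|_2\in(0,\infty)$ does not depend on $t$.

On the other hand, $\|T_t\|\to0$ as $t\to\infty$. To see this, approximate $H_1$ in $L^2(\mathbb R^{2d})$ by finite sums of products $\varphi(u)\psi(v)$ with $\varphi,\psi$ bounded and compactly supported. The error is small in operator norm, uniformly in $t$. Each operator with kernel $\varphi(u)e^{-2\pi itJu\cdot v}\psi(v)$ has norm $O(1/t)$, by Plancherel's theorem in $(v_1,v_2)$ and Cauchy–Schwarz in the remaining variables.

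If $r<2$, the inequality $\|T_t\|_{S^2}^2\le\|T_t\|^{2-r}\|T_t\|_{S^r}^r$ forces $\|T_t\|_{S^r}\to\infty$. This contradicts boundedness, so $r\ge2$. ∎
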